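\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar{d}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\I}{{\textstyle\int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sh Lie algebras up to sh Leibniz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
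\maketitle

\begin{abstract}
We determine when two strong homotopy (sh) Lie algebras are equivalent
as sh Leibniz algebras. If their cohomologies have the same finite
dimension in each degree, this happens if and only if their tensor
hierarchies are equivalent as sh Lie algebras. For Lie $n$-algebras it
happens if and only if they have a common iterated central extension of
string type. We prove that a dg Lie algebra with cohomology in positive
degrees, or in negative degrees, is formal if it is formal as a Leibniz
algebra. We show that the sh Leibniz type determines the reduced
Kuranishi space of a deformation problem, but that it determines neither
the Kuranishi ring nor the rational homotopy type of a simply connected
space.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%

An sh Leibniz algebra is a graded space with brackets $l_1,l_2,\dots$
which satisfy the Leibniz identity up to coherent homotopy (\cite{AP}).
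It is an sh Lie algebra when all the brackets are skewsymmetric.
Derived brackets, which are seldom skewsymmetric, are a principal source
of such structures (\cite{K}). Uchino \cite{U} attached an sh Leibniz
algebra to every deformation of the differential of a dg Leibniz
algebra, and showed that its isomorphism class depends only on the gauge
class of the deformation. On suitable abelian subalgebras of a Lie
algebra his brackets are skewsymmetric, and one obtains sh Lie algebras
as in Voronov \cite{V}.

Deformation problems are governed by sh Lie algebras up to sh Lie
equivalence. Derived brackets yield invariants up to sh Leibniz
equivalence, where the components of a morphism need not be
skewsymmetric. To compare the two theories one must answer the following
question.
\begin{quote}
{\em When are two sh Lie algebras equivalent as sh Leibniz algebras?}
\end{quote}
For dg Lie algebras, this asks when they are joined by a zigzag of
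quasi-isomorphisms of dg Leibniz algebras.

The parallel question for commutative and associative algebras was
settled by Saleh (2017) \cite{Sal} for formality, and by Campos,
Petersen, Robert-Nicoud and Wierstra (2024) \cite{CPRW} in general: in
characteristic zero, nothing is lost by forgetting commutativity. Their
proof uses a retraction of deformation complexes. No such retraction is
available for Lie and Leibniz algebras. Indeed, by an exact sequence of
Pirashvili (1994) \cite{P}, the $3$-cocycle of an invariant symmetric
form is a Leibniz coboundary, so that the string Lie $2$-algebra splits
as an sh Leibniz algebra (see also Roytenberg \cite{R}). As far as we
know, the extent of this failure has not been determined.

We answer the question in this paper. Kotov and Strobl \cite{KS}
observed that the Leibniz cochains of a Leibniz algebra $V$, under the
shuffle product, are the Chevalley--Eilenberg cochains of an sh Lie
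algebra $\T V$, which governs the tensor hierarchy of gauged
supergravity. (See \cite{LP} for an approach to the hierarchy by higher
derived brackets.) The construction makes sense for sh Leibniz algebras.
Our main result is Theorem \ref{main}: Let $\g$ and $\h$ be sh Lie
algebras with $\dim H^k(\g)=\dim H^k(\h)<\infty$ for all $k$. Then
$$
\g\simeq\h\ \text{ as sh Leibniz algebras}
\quad\Longleftrightarrow\quad
\T\g\simeq\T\h\ \text{ as sh Lie algebras}.
$$
No nilpotence or boundedness is assumed. The theorem follows from
Lemma \ref{key}, which implies that, as an sh Leibniz algebra, $\T\g$ is
the product of $\g$ and an abelian algebra. For Lie $n$-algebras the
criterion takes a finite dimensional form (Theorem \ref{finite}): $\g$
and $\h$ are sh Leibniz isomorphic exactly when they have a common
iterated central extension by Chern--Simons cocycles. Thus, for Lie
$n$-algebras, the mechanism behind the string Lie $2$-algebra accounts
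for all the loss of information.

Nothing is lost if one of the two algebras has positive weights
(Theorem \ref{weights}). This gives a Leibniz version of Saleh's
formality theorem. In Section 5 we prove that the reduced Kuranishi ring
is an sh Leibniz invariant. We also give examples in which the Kuranishi
ring itself, and the rational homotopy type of a simply connected space,
change under an sh Leibniz isomorphism.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation and Assumptions}

We work over a field $\K$ of characteristic zero, with
$\mathbb{Z}$-graded spaces and the Koszul sign rule. Differentials have
degree $1$, the bracket $l_i$ has degree $2-i$, and the shift $s$ has
degree $1$.

Cochains are given the linearly compact topology of a dual space. Maps
between such spaces are continuous, and tensor products are completed,
$E^*\ot F^*:=(E\ot F)^*$. Duality is an anti-equivalence between graded
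spaces and linearly compact graded spaces, so this language imposes no
finiteness condition. We write $\K[[W]]:=\prod_{i\ge0}S^iW$ for the
complete free graded commutative algebra on $W$. The augmentation ideal
of an algebra $B$ is denoted by $B^+$, and algebra maps preserve it.

\subsection{Sh Leibniz algebras and their cochains}

Let $V$ be a graded space. Put
$$
W=W_V:=(s^{-1}V)^*,\qquad Z=Z_V:=\prod_{i\ge0}W^{\ot i}.
$$
The shuffle product, written $ab$, makes $Z$ a graded commutative
algebra. The half-shuffle is defined by
$a\succ(b\ot w):=(ab)\ot w$ for $a,b\in Z$ and $w\in W$. On $Z^+$ it
satisfies
\begin{equation}\label{zinb}
ab=a\succ b+(-1)^{|a||b|}b\succ a,\qquad
a\succ(b\succ c)=(ab)\succ c,
\end{equation}
and $(Z^+,\succ)$ is the complete free dual-Leibniz algebra on $W$
(\cite{L}). It is dual to the coalgebra used in \cite{AP,U}.

An {\em sh Leibniz structure} on $V$ is a differential $\pa$ on $Z^+$
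which is a derivation of $\succ$. The component $W\to W^{\ot i}$ of $\pa$
is the shifted dual of $l_i$. A {\em morphism} $f:V\to V'$ is a map
$f^*:Z^+_{V'}\to Z^+_V$ which commutes with $\succ$ and $\pa$. It is
determined by components $f_i:V^{\ot i}\to V'$. It is an isomorphism if
and only if its linear part $f_1$ is bijective. It is called an
{\em equivalence} if $f_1$ is a quasi-isomorphism with respect to $l_1$.
We write $H(V):=H(V,l_1)$.

The symmetric tensors form the subalgebra $A=A_V:=\K[[W]]$ of $Z$
generated by $W$. The algebra $V$ is an {\em sh Lie algebra} if
$\pa W\subset A$. Then $(A,\pa)$ is its Chevalley--Eilenberg algebra. An
{\em sh Lie morphism} $\g\to\h$ is a morphism with
$f^*W_\h\subset A_\g$, or equivalently, a dg algebra map $A_\h\to A_\g$.
Since compatibility with $\pa$ can be tested on $W_\h$, we have, for an
sh Lie algebra $\h$,
\begin{equation}\label{adj}
\{\text{sh Leibniz morphisms }V\to\h\}
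=\{\text{dg algebra maps }A_\h\to Z_V\}.
\end{equation}

An algebra is {\em minimal} if $l_1=0$, and {\em abelian} if $l_i=0$ for
$i\ge2$. The direct sum with componentwise brackets is the categorical
product, written $V\times V'$. The following facts hold both in the Lie
case and in the Leibniz case (\cite[Sections 10.4 and 11.4]{LV}).
\begin{itemize}
\item Every sh algebra is isomorphic to the product of a minimal one,
its minimal model, and an acyclic abelian one. If there is an
equivalence $V\to V'$, there is also an equivalence $V'\to V$.
\item Two dg algebras are equivalent as sh algebras if and only if they
are joined by a zigzag of quasi-isomorphisms of dg algebras.
\end{itemize}

\subsection{The tensor hierarchy (cf. \cite{KS})}

Let $E:=s^{-1}V$, and let $L(E)=E\oplus L_{\ge2}(E)$ be the free graded
Lie algebra on $E$. By the Poincar\'e--Birkhoff--Witt theorem,
symmetrization identifies the coalgebra $S(L(E))$ with the tensor algebra
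of $E$ under the unshuffle coproduct. It preserves the word length.
Dually, we have isomorphisms of graded algebras
\begin{equation}\label{pbw}
Z_V\cong\K[[L(E)^*]]=A_V[[L_{\ge2}(E)^*]].
\end{equation}
By (\ref{zinb}), $\pa$ is a derivation of the shuffle product. Hence it
defines an sh Lie structure on $\T V:=sL(E)$, with $A_{\T V}=Z_V$. We call
$\T V$ the {\em tensor hierarchy} of $V$.

An sh Leibniz morphism $f$ induces an sh Lie morphism $\T f$. If $f$ is
an equivalence, so is $\T f$. Indeed, the word length gives an increasing
exhaustive filtration on $L(E)$ which is bounded below, and the
associated graded map of $(\T f)_1$ is the quasi-isomorphism $L(f_1)$.
When $\g$ is an sh Lie algebra, the inclusion $A_\g\subset Z_\g$ is an sh
Lie morphism $\T\g\to\g$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%

Let $\g$ be an sh Lie algebra. We denote by $\Omega_\g:=A_\g\ot dW_\g$
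the module of $1$-forms of $A_\g$. The universal derivation
$d:A_\g\to\Omega_\g$ has degree $0$, and $\Omega_\g$ is a dg module with
$\pa d=d\pa$. It is the cochain complex of $\g$ with coadjoint
coefficients. The words ``cocycle'' and ``exact'' always refer to $\pa$.
The image of a form $\omega$ in $\Omega_\g/A^+_\g\Omega_\g=W_\g$ is
denoted by $\bar\omega$.

\begin{definition}
A cocycle $\alpha\in A^+_\g$ is a {\em Chern--Simons cocycle} if
$d\alpha$ is exact in $\Omega_\g$. The one dimensional central extension
$\e\to\g$ given by
$$
A_\e=A_\g[[u]],\qquad \pa u=\alpha,
$$
is then called a {\em string extension}. A finite composition of string
extensions is an {\em iterated string extension}.
\end{definition}

These are special cases of the string-like extensions of \cite{SSS}.

\begin{example}\label{string}
Let $\g$ be a finite dimensional Lie algebra, with
$\pa e^a=-\frac12f^a_{bc}e^be^c$, and let $B$ be an invariant symmetric
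form. Put $f_{abc}:=B_{ak}f^k_{bc}$ and $\kappa:=f_{abc}e^ae^be^c$. Then
$$
d\kappa=3f_{abc}e^ae^bde^c=\pa(6B_{ab}e^ade^b).
$$
Hence $\kappa$ is a Chern--Simons cocycle. The extension is the string
Lie $2$-algebra.
\end{example}

\begin{definition}\label{cs}
An sh Lie morphism $p:\e\to\g$ is a {\em Chern--Simons extension} if
there are a linearly compact complex $U$ and a chain map
$\theta:U\to\Omega_\e$ such that
$$
(p_1^*,\bar\theta):W_\g\oplus U\longrightarrow W_\e
$$
is bijective.
\end{definition}

In other words, the coadjoint representation of $\e$ is the direct sum of
that of $\g$ and a trivial one. A string extension is a Chern--Simons
extension: if $d\alpha=\pa\omega$, take $U=\K u$ and
$\theta(u)=du-\omega$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\g$ and $\h$ be sh Lie algebras such that
$\dim H^k(\g)=\dim H^k(\h)<\infty$ for every $k\in\mathbb{Z}$. The
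following are equivalent.
\begin{enumerate}
\item[(a)] $\g$ and $\h$ are equivalent as sh Leibniz algebras.
\item[(b)] $\T\g$ and $\T\h$ are equivalent as sh Lie algebras.
\item[(c)] There are Chern--Simons extensions $\e\to\g$ and $\e'\to\h$
such that $\e$ and $\e'$ are equivalent as sh Lie algebras.
\end{enumerate}
\end{theorem}

The equality of dimensions is necessary for (a), so that finiteness in
each degree is the only restriction.

By a {\em Lie $n$-algebra} we mean a finite dimensional minimal sh Lie
algebra in degrees $1-n,\dots,0$. Thus $W$ lies in degrees $1,\dots,n$.
We call a Lie $n$-algebra {\em saturated} if all its Chern--Simons
cocycles of degree at most $n+1$ are exact. A {\em saturation}
$\g^\sharp$ of $\g$ is a saturated Lie $n$-algebra which is an iterated
string extension of $\g$.

\begin{theorem}\label{finite}
Every Lie $n$-algebra has a saturation. Let $\g,\h$ be Lie $n$-algebras
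with $\dim\g^k=\dim\h^k$ for all $k$, and let $\g^\sharp,\h^\sharp$ be
any saturations. The following are equivalent.
\begin{enumerate}
\item[(a)] $\g$ and $\h$ are isomorphic as sh Leibniz algebras.
\item[(b)] Some Lie $n$-algebra is an iterated string extension both of
$\g$ and of $\h$.
\item[(c)] $\g^\sharp\times\fa\cong\h^\sharp\times\fb$ as sh Lie
algebras, for some abelian Lie $n$-algebras $\fa,\fb$.
\end{enumerate}
If $\g$ and $\h$ are saturated, these conditions imply that $\g\cong\h$
as sh Lie algebras.
\end{theorem}

We say that $\g$ has {\em positive weights} if it has a second grading
$\g=\bigoplus_{m\ge1}\g_m$ with
$l_i(\g_{m_1},\dots,\g_{m_i})\subset\g_{m_1+\dots+m_i}$. In this case
morphisms can be skewsymmetrized, and no finiteness is needed.

\begin{theorem}\label{weights}
Let $f:\g\to\h$ be an sh Leibniz morphism between sh Lie algebras, where
$\g$ has positive weights. For $x_j\in\g_{m_j}$ put
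\begin{equation}\label{formula}
F_i(x_1,\dots,x_i):=\sum_{\sigma\in S_i}\chi(\sigma)
\Big(\prod_{j=1}^i
\frac{m_{\sigma(j)}}{m_{\sigma(1)}+\dots+m_{\sigma(j)}}\Big)
f_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),
\end{equation}
where $\chi(\sigma)$ is the product of the signature and the Koszul sign.
Then $F$ is an sh Lie morphism with $F_1=f_1$. In particular, an sh Lie
algebra which is sh Leibniz equivalent to $\g$ is sh Lie equivalent to
$\g$.
\end{theorem}

\begin{corollary}
Let $\h$ be a dg Lie algebra whose cohomology Lie algebra has positive
weights. This holds, for instance, if $H^{\le0}(\h)=0$, if
$H^{\ge0}(\h)=0$, or if $H(\h)$ is abelian. Then $\h$ is formal as a dg
Lie algebra if and only if it is formal as a dg Leibniz algebra.
\end{corollary}

\begin{proof}
Apply Theorem \ref{weights} to $\g=H(\h)$. In the first two cases take
the absolute value of the degree as the weight, and in the third case
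take the weight $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The half-shuffle $a\succ b$ behaves like the integral $\int a\,db$ along
a path, as in Chen's theory of iterated integrals \cite{Ch}. We use this
to give every $1$-form a primitive among the Leibniz cochains.

\subsection{Integration of $1$-forms}

Let $\g$ be an sh Lie algebra. We omit the subscript $\g$. Consider the
dg $Z$-module
$$
P:=Z\ot_A\Omega=Z\ot dW,
$$
which contains $\Omega$ as a subcomplex. Define $D:Z\to P$ by $D1:=0$ and
$D(a\ot w):=a\,dw$, for $a\in Z$ and $w\in W$.

\begin{lemma}\label{int}
The map $D$ is a derivation of the shuffle product, and it equals $d$ on
$A$. It restricts to an isomorphism of complexes $Z^+\to P$.
\end{lemma}

\begin{proof}
By the definition of $\succ$, we have $D(a\succ b)=a\,Db$. So $D$ is a
derivation, by (\ref{zinb}). It agrees with $d$ on $W$, and therefore on
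$A$. It is clearly a bijection $Z^+\to P$. Since $\pa w\in A$ for
$w\in W$, we have $D\pa w=d\pa w$, and
$$
D\pa(a\succ w)=(\pa a)\,dw+(-1)^{|a|}a\,d\pa w=\pa D(a\succ w).
$$
The elements $w$ and $a\succ w=a\ot w$ span a dense subspace of $Z^+$.
Hence $D\pa=\pa D$.
\end{proof}

We denote the inverse by $\I:P\to Z^+$. Thus $\I a\,dw=a\ot w$.

\begin{proposition}\label{split}
Let $p:\e\to\g$ be a Chern--Simons extension. Then $\e\cong\g\times\fa$
as sh Leibniz algebras, where $\fa$ is the abelian algebra with
$W_\fa=U$.
\end{proposition}

\begin{proof}
By Lemma \ref{int} for $\e$, the map $\I\circ\theta:U\to Z^+_\e$ is a
chain map. It extends to a dg algebra map $A_\fa=\K[[U]]\to Z_\e$. By
(\ref{adj}) this is an sh Leibniz morphism $q:\e\to\fa$, and
$q_1^*=\bar\theta$. Hence $(p,q):\e\to\g\times\fa$ has a bijective linear
part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $\xi$ be the derivation of $A=A_\g$ which multiplies a homogeneous
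cochain by its weight. It commutes with $\pa$ and is invertible on $A^+$.
The operation $a\succ'b:=\xi^{-1}(a\,\xi b)$ on $A^+$ satisfies
(\ref{zinb}), and $\pa$ is a derivation of it. By freeness, the identity
of $W$ extends to a map of dual-Leibniz algebras
$\rho:Z^+_\g\to(A^+,\succ')$. For $w_j$ of weight $m_j$,
$$
\rho(w_1\ot\dots\ot w_i)
=\Big(\prod_{j=1}^i\frac{m_j}{m_1+\dots+m_j}\Big)w_1\cdots w_i.
$$
The map $\rho$ is multiplicative, so it is the identity on $A^+$.
Therefore $\rho\pa=\pa\rho$ on $W$, and hence on $Z^+_\g$. Now
$\rho\circ f^*:A_\h\to A_\g$ is a dg algebra map, that is, an sh Lie
morphism. Its components are (\ref{formula}).
\end{proof}

\subsection{Cancellation of abelian factors}

\begin{claim}\label{linear}
Let $\alpha:X\to X'$ be a linear map between spaces of the same finite
dimension. Suppose that $\gamma:X\to Y$ is injective on $\ker\alpha$, and
that $\beta:Y'\to X'$ maps onto $\coker\alpha$. Then
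$\alpha+\beta\tau\gamma$ is bijective for some linear map $\tau:Y\to Y'$.
\end{claim}

\begin{proof}
Put $r:=\dim\ker\alpha=\dim\coker\alpha$. Choose $\tau_0$ so that
$\beta\tau_0\gamma$ induces an isomorphism $\ker\alpha\to\coker\alpha$.
The coefficient of $t^r$ in $\det(\alpha+t\beta\tau_0\gamma)$ is then
nonzero. Since $\K$ is infinite, $\tau=t\tau_0$ works for some $t\in\K$.
\end{proof}

\begin{lemma}\label{cancel}
Let $\g,\h,\fa,\fb$ be minimal sh Lie algebras, with $\fa,\fb$ abelian
and $\dim\g^k=\dim\h^k<\infty$ for all $k$. If
$\g\times\fa\cong\h\times\fb$ as sh Leibniz algebras, then $\g\cong\h$ as
sh Leibniz algebras. The same holds for sh Lie isomorphisms.
\end{lemma}

\begin{proof}
Let $\phi:\g\times\fa\to\h\times\fb$ be an isomorphism. Let
$\alpha:\g\to\h$, $\beta:\fa\to\h$ and $\gamma:\g\to\fb$ be the
corresponding blocks of $\phi_1$. They satisfy the assumptions of
Claim \ref{linear} in each degree. So there is $\tau:\fb\to\fa$ of degree
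$0$ such that $\alpha+\beta\tau\gamma$ is bijective. The map $\tau$ is a
morphism, because all the brackets of $\fa$ and $\fb$ vanish. Put
$\psi:=\mathrm{pr}_\fb\circ\phi\circ(\mathrm{id},0):\g\to\fb$. Then
$$
\mathrm{pr}_\h\circ\phi\circ(\mathrm{id},\tau\circ\psi):\g\to\h
$$
has the linear part $\alpha+\beta\tau\gamma$, so it is an isomorphism. It
is an sh Lie morphism if $\phi$ is one.
\end{proof}

\subsection{The key Lemma}

The following lemma will be proved in Section 6.

\begin{lemma}\label{key}
Let $\g$ be any sh Lie algebra.
\begin{enumerate}
\item[(I)] The morphism $\T\g\to\g$ is a Chern--Simons extension.
\item[(II)] Every Chern--Simons cocycle of $\T\g$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We saw (a)$\Rightarrow$(b) in Section 2.3, and (b)$\Rightarrow$(c)
follows from Lemma \ref{key}(I). Assume (c). By Proposition \ref{split},
$\g\times\fa$ and $\h\times\fb$ are sh Leibniz equivalent for some
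abelian $\fa,\fb$. Replace $\g,\h$ by their minimal models and $\fa,\fb$
by their cohomologies. An equivalence between minimal algebras is an
isomorphism, so Lemma \ref{cancel} gives (a).
\end{proof}

For Theorem \ref{finite} and for Section 5 we need a minimal version of
condition (c).

\begin{lemma}\label{minimal}
Let $\g$ be a minimal sh Lie algebra, and let $\e$ be a minimal model of
$\T\g$. Then $A_\e=A_\g[[U]]$, where $A_\g$ is a dg subalgebra, and for
every homogeneous $u\in U$,
\begin{equation}\label{omega}
d\pa u=\pa\omega_u\quad\text{for some }
\omega_u\in A^+_\e\ot dW_\e\text{ of degree }|u|.
\end{equation}
\end{lemma}

\begin{proof}
Let $i:\e\to\T\g$ be an equivalence, and let $\theta:U'\to\Omega_{\T\g}$
be given by Lemma \ref{key}(I). Then $W_\g\oplus U'\to W_{\T\g}$ is an
isomorphism of complexes, for the linear parts of the differentials. Let
$U\subset U'$ be a closed space of cocycles which represents $H(U')$. The
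map $W_\g\oplus U\to W_\e$ induced by $i$ is a quasi-isomorphism of
complexes with zero differential, so it is bijective. We identify $U$
with its image in $W_\e$. Then the map $A_\g[[U]]\to A_\e$ which extends
$i^*|_{A_\g}$ is an isomorphism of graded algebras. Moreover
$i^*\theta(u)=du-\omega_u$ with $\omega_u\in A^+_\e\ot dW_\e$. This form
is a cocycle, which is (\ref{omega}).
\end{proof}

If $\g$ and $\h$ are sh Leibniz isomorphic, then $\T\g\cong\T\h$. So the
lemma applies to $\g$ and to $\h$ with the same $\e$.

\begin{proof}[Proof of Theorem \ref{finite}]
\textbf{(I)} We construct a saturation. Let $\e$ be as in
Lemma \ref{minimal}. The space $W_\e$ lies in positive degrees and is
finite dimensional in each degree, because this is true for $W_{\T\g}$.
Put $B_k:=A_\g[[U^{\le k}]]$, so that $B_0=A_\g$.

Assume that $B_{k-1}$ is a dg subalgebra, and let $u\in U^k$. The form
$\omega_u$ has degree $k$ and is a sum of terms $a\,dy$ with
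$|a|,|y|\ge1$. So it involves only generators of degree less than $k$,
and it is a $1$-form of $B_{k-1}$. By (\ref{omega}), the partial
derivatives of $\pa u$ with respect to the generators in $U^{\ge k}$
vanish. Hence $\pa u\in B_{k-1}$, and $\pa u$ is a Chern--Simons cocycle
of $B_{k-1}$. By induction, $B_n$ is the cochain algebra of a Lie
$n$-algebra $\e_n$ which is an iterated string extension of $\g$.

Since $W_\g$ lies in degrees at most $n$, the algebra $B_n$ is the
subalgebra of $A_\e$ generated by all the elements of degree at most $n$.
Thus $\e_n$ depends only on $\e$. Let $\alpha\in B_n$ be a Chern--Simons
cocycle of degree at most $n+1$. As $\e$ is a retract of $\T\g$,
Lemma \ref{key}(II) shows that $\alpha=\pa b$ in $A_\e$. Since $|b|\le n$,
we have $b\in B_n$. So $\e_n$ is saturated.
\medskip\\
\textbf{(II)} We show that if $\g$ is saturated and $1\le|u|\le n$, then
$A_\g[[u]]$ with $\pa u=0$ is saturated. Let $\alpha=\sum_j\alpha_j$ be a
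Chern--Simons cocycle of degree at most $n+1$, where
$\alpha_j\in A_\g u^j$. Setting $u=0$, we see that $\alpha_0$ is a
Chern--Simons cocycle of $\g$, so it is exact. Contracting $d\alpha$ with
the derivation which multiplies $A_\g u^j$ by $j$, we see that
$\sum_jj\alpha_j$ is exact. Since $\pa$ preserves each $A_\g u^j$, every
$\alpha_j$ is exact.

An extension with $\pa u=\pa b$ is a product, by the substitution
$u\mapsto u-b$. It follows that a Lie $n$-algebra which is an iterated
string extension of a saturated $\g$ is sh Lie isomorphic to the product
of $\g$ and an abelian Lie $n$-algebra.
\medskip\\
\textbf{(III)} Assume (a). Then the algebra $\e_n$ of (I) is the same for
$\g$ and $\h$, which gives (b). Next, by Proposition \ref{split}, we have
sh Leibniz isomorphisms $\g^\sharp\cong\g\times\fa'$ and
$\h^\sharp\cong\h\times\fb'$ with abelian Lie $n$-algebras $\fa',\fb'$. So
$\g^\sharp\times\fb'$ and $\h^\sharp\times\fa'$ are sh Leibniz isomorphic.
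By the implication just proved, they have a common iterated string
extension. They are saturated, and (II) gives (c).

Conversely, by Proposition \ref{split}, each of (b) and (c) implies that
$\g$ and $\h$ become sh Leibniz isomorphic after multiplication by
abelian Lie $n$-algebras. Lemma \ref{cancel} gives (a). The last
assertion follows from (c) with $\g^\sharp=\g$ and $\h^\sharp=\h$, and
from the Lie case of Lemma \ref{cancel}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformation theory and rational homotopy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S$ be a complete local $\K$-algebra, placed in degree $0$. A
Maurer--Cartan element of $\g$ over $S$ is a local dg algebra map
$A_\g\to S$. The deformations of \cite{U} have the base $S=\K[[t]]$. The
ideal $t\K[[t]]$ is a dual-Leibniz algebra under
$a\succ b=\int_0^ta\,db$. Hence a Maurer--Cartan element over $\K[[t]]$ is
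the same as a map of dg dual-Leibniz algebras $Z^+_\g\to t\K[[t]]$, and
an sh Leibniz isomorphism gives a bijection between one-parameter
deformations. We now consider versal deformations.

Assume that $\dim H^1(\g)<\infty$, and replace $\g$ by its minimal model.
The {\em Kuranishi ring} $R(\g)$ is the quotient of $\K[[W^0_\g]]$ by the
components of the Maurer--Cartan equation. It is the largest quotient dg
algebra of $A_\g$ which lies in degree $0$.

\begin{proposition}\label{reduced}
Let $\g$ and $\h$ be sh Lie algebras with finite dimensional $H^1$. If
they are sh Leibniz equivalent, then
$R(\g)_{\mathrm{red}}\cong R(\h)_{\mathrm{red}}$.
\end{proposition}

\begin{proof}
We may assume that $\g$ and $\h$ are minimal, so that they are sh Leibniz
isomorphic. Let $A_\e=A_\g[[U]]$ be as in Lemma \ref{minimal}, and put
$S:=R(\g)_{\mathrm{red}}$. We first show that every map of graded
algebras $\phi:A_\e\to S$ which extends the projection $A_\g\to S$
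satisfies $\phi\pa=0$.

The ring $S$ is reduced, complete and Noetherian. Its elements are
therefore separated by the local maps $S\to\K'[[t]]$, where $\K'$ runs
over the finite extensions of $\K$. So for this assertion we may replace
$S$ by $\K'[[t]]$. Let $J\subset(t)$ be the ideal generated by
$\phi(\pa U)$. It contains $\phi(\pa A_\e)$. Suppose that $J=(t^m)$ with
$m\ge1$, and choose $u\in U$ such that $\phi(\pa u)$ has order $m$. Apply
the map $a\,db\mapsto\phi(a)\phi(b)'$ to (\ref{omega}), where the prime
means $d/dt$. We find that $\phi(\pa u)'$ is a convergent sum of terms
$$
\phi(\pa a)\phi(y)'\pm\phi(a)\phi(\pa y)',
\qquad a\in A^+_\e,\ y\in W_\e.
$$
They all lie in $(t^m)$, because $\phi(a)\in(t)$. But $\phi(\pa u)'$ has
order $m-1$. This contradiction shows that $J=0$.

Lemma \ref{minimal} for $\h$ gives a dg algebra map $A_\h\to A_\e$ whose
linear part $W^0_\h\to W^0_\e=W^0_\g\oplus U^0$ is injective. By
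Claim \ref{linear} with $\beta=\mathrm{id}$, there is
$\tau:U^0\to W^0_\g$ such that the composite of this linear part with
$(\mathrm{id},\tau)$ is a bijection $W^0_\h\to W^0_\g$. We may take $\tau$
continuous, since only its values on a finite dimensional subspace
matter. Define $\phi$ on $U^0$ by $\tau$. Then $A_\h\to A_\e\to S$ is a
surjective dg algebra map. It induces a surjection
$R(\h)_{\mathrm{red}}\to R(\g)_{\mathrm{red}}$. By symmetry there is a
surjection in the other direction. A surjective endomorphism of a
Noetherian ring is bijective, so both maps are isomorphisms.
\end{proof}

The reduction in Proposition \ref{reduced} cannot be omitted.

\begin{example}
Let $f\in\K[[x_1,\dots,x_r]]$ have order at least $3$, with partial
derivatives $f_i$. For $c\in\K$, let $\g_c$ be the minimal sh Lie algebra
whose cochain algebra has generators $x_i$ of degree $0$ and $y_i,u$ of
degree $-1$, with
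$$
\pa x_i=0,\qquad\pa y_i=f_i,\qquad\pa u=cf.
$$
Since $df=\pa(\sum_iy_i\,dx_i)$, the function $f$ is a Chern--Simons
cocycle. By Proposition \ref{split}, $\g_0\cong\g_1$ as sh Leibniz
algebras. The ring $R(\g_0)$ is the Milnor algebra of $f$, and $R(\g_1)$
is its Tjurina algebra. For a complex isolated singularity, their
dimensions agree only if $f$ is quasi-homogeneous in some coordinates
(Saito \cite{Sai}). For $f=x_1^4+x_2^5+x_1^2x_2^3$ the dimensions are
$12$ and $11$.
\end{example}

The string Lie $2$-algebra lives in degrees $0$ and $-1$, and the example
above lives in degrees $1$ and $2$. Information is also lost in strictly
negative degrees. Recall that a Lie model of a simply connected space of
finite type is a negatively graded dg Lie algebra of finite type whose
cochain algebra is a Sullivan model of the space
(\cite[Section 24]{FHT}).

\begin{proposition}
There are two simply connected spaces of finite rational type which have
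different Betti numbers, and whose Lie models are joined by a zigzag of
quasi-isomorphisms of dg Leibniz algebras.
\end{proposition}

\begin{proof}
Let $\K=\Q$. We construct a simply connected minimal Sullivan algebra
with a Chern--Simons cocycle which is not exact. In this proof $\Omega_B$
denotes the module of K\"ahler differentials of a dg algebra $B$.

Cornulier \cite{Co} constructed a $12$-dimensional nilpotent Lie algebra
$\fn$ over $\Q$ with an invariant symmetric form whose cocycle $\kappa$
(Example \ref{string}) is not exact. Let $N:=A_{\fn\times\fn}$, and let
$v\in N^6$ be the product of the two copies of $\kappa$. Then $v$ is not
exact, and $dv$ is exact. Let $x$ be a closed variable of degree $2$, and
put
$$
C:=\Q\oplus xN[x]\subset N[x].
$$
We have $H^1(C)=0$ and $H^2(C)=\Q x$. Let $M\to C$ be a minimal Sullivan
model. It is simply connected and of finite type. We denote its generator
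of degree $2$ by $x$ again. Let $m\in M^8$ be a cocycle which represents
the class of $xv$.

The map $M[x^{-1}]\to N[x^{\pm1}]$ is a quasi-isomorphism. Both sides are
cofibrant commutative dg algebras over $\Q[x^{\pm1}]$; here we use that
$\fn$ is nilpotent. By the homotopy invariance of the cotangent complex
(\cite[Section 7]{H}), the map induces a quasi-isomorphism on the
differentials relative to $\Q[x^{\pm1}]$. It also does so on the
submodules generated by $dx$. Hence
$\Omega_M[x^{-1}]\to\Omega_{N[x^{\pm1}]}$ is a quasi-isomorphism. In the
target, $x\,d(xv)-xv\,dx=x^2dv$ is exact. Therefore, for some $r\ge1$,
\begin{equation}\label{rel}
x^{r+1}dm=x^rm\,dx\quad\text{in }H(\Omega_M).
\end{equation}

Let $M'$ be obtained from $M$ by adjoining an odd generator $z$ with
$\pa z=x^r(m-x^4)$. In $H(\Omega_{M'})$ the forms $x^r(m-x^4)dx$ and
$d(x^{r+1}(m-x^4))$ vanish. This gives
$$
x^rm\,dx=x^{r+4}dx,\qquad x^{r+1}dm=4x^{r+4}dx.
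$$
Comparing with (\ref{rel}), we obtain $3x^{r+4}dx=0$. Thus
$\alpha:=x^{r+5}$ is a Chern--Simons cocycle of $M'$. The kernel of
$H(M)\to H(M')$ is the ideal generated by $x^r(m-x^4)$. In degree $2r+10$
it is spanned by $x^{r+2}v-x^{r+5}\in H(C)=H(M)$. Since $x^{r+2}v$ and
$x^{r+5}$ are linearly independent in $H(C)$, the cocycle $\alpha$ is not
exact in $M'$.

Now adjoin to $M'$ a generator $u$ of degree $2r+9$, once with $\pa u=0$
and once with $\pa u=\alpha$. We get two simply connected minimal
Sullivan algebras of finite type, whose Betti numbers differ in degree
$2r+9$. The corresponding sh Lie algebras are sh Leibniz isomorphic by
Proposition \ref{split}. They are equivalent to Lie models of the spatial
realizations, and Section 2.2 gives the zigzag.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{key}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the notation $A$, $Z$, $\Omega$, $P$, $D$ of Section 4.1. By
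(\ref{pbw}), $Z=A[[Y]]$ with $Y:=L_{\ge2}(E)^*$. Since $A$ is a dg
subalgebra of $Z=A_{\T\g}$, there is an exact sequence of dg $Z$-modules
\begin{equation}\label{seq}
0\longrightarrow P\longrightarrow\Omega_{\T\g}\longrightarrow M
\longrightarrow0.
\end{equation}
Here $M=Z\ot\db Y$ is the module of differentials of $Z$ relative to $A$,
and $\db:Z\to M$ is the universal $A$-linear derivation.

By Lemma \ref{int}, $D$ is a derivation which commutes with $\pa$. Hence
$D=\pi d$ for a map of dg $Z$-modules $\pi:\Omega_{\T\g}\to P$. If
$\alpha\in Z^+$ and $d\alpha=\pa\omega$, then
$$
\alpha=\I D\alpha=\I\pi\pa\omega=\pa\I\pi\omega.
$$
This proves (II).

We prove (I). Since $D=d$ on $A$, the map $\pi$ is the identity on $P$.
So it splits (\ref{seq}), and we get a section $j:M\to\Omega_{\T\g}$ of dg
$Z$-modules, with image $\ker\pi$. It remains to trivialize the dg module
$M$. We do this by parallel transport for a connection on $M$.

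Since $\db$ is an $A$-linear chain map, it induces a chain map
$$
\delta:=\db\ot1:\ P=Z\ot_A\Omega\longrightarrow
M\ot_A\Omega=M\ot_ZP.
$$
We identify $M\ot_ZP$ with $P\ot_ZM$ by the Koszul rule. As $M$ is free
on $\db Y$, there is a unique map $\nabla:M\to P\ot_ZM$ of degree $0$ such
that
\begin{equation}\label{nabla}
\nabla(a\mu)=Da\ot\mu+a\nabla\mu,\qquad\nabla\db y=\delta Dy,
\end{equation}
for $a\in Z$, $\mu\in M$ and $y\in Y$.

\begin{claim}\label{chain}
The map $\nabla$ commutes with $\pa$.
\end{claim}

\begin{proof}
Let $\Phi$ be either of the two maps $\nabla\db$ and $\delta D$ from $Z$
to $P\ot_ZM$. Since $\db$ and $D$ are derivations of degree $0$, in both
cases
$$
\Phi(ab)=\Phi(a)b+a\Phi(b)+Da\ot\db b+\db a\ot Db.
$$
So $\nabla\db-\delta D$ is a derivation. It vanishes on $Y$ by
(\ref{nabla}). It vanishes on $A$, because $\db a=0$ and $Da=1\ot da$ for
$a\in A$. Therefore $\nabla\db=\delta D$ on $Z$. The commutator
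$[\pa,\nabla]$ is $Z$-linear, by (\ref{nabla}) and $\pa D=D\pa$. It
vanishes on the generators of $M$, since
$$
\pa\nabla\db y=\pa\delta Dy=\delta D\pa y=\nabla\db\pa y=\nabla\pa\db y.
$$
Hence $[\pa,\nabla]=0$.
\end{proof}

\begin{claim}\label{flat}
The map $\varepsilon:M=Z\ot\db Y\to\db Y$ induced by the augmentation of
$Z$ restricts to a bijection $\ker\nabla\to\db Y$.
\end{claim}

\begin{proof}
We have $P\ot_ZM=P\ot\db Y$. By (\ref{nabla}), $\nabla=D\ot1+\Gamma$,
where $\Gamma$ is $Z$-linear. Put $G:=(\I\ot1)\Gamma:M\to M$. Then
$$
(\I\ot1)\nabla\mu=(1+G)\mu-\varepsilon\mu.
$$
Since $\I\ot1$ is injective, $\nabla\mu=0$ if and only if
$(1+G)\mu=\varepsilon\mu$. Filter $M$ and $P\ot\db Y$ by the word length
in the factor $Z$. The map $\Gamma$ preserves this decreasing filtration,
because it is $Z$-linear, and $\I$ raises it by one. So $1+G$ is
invertible, with inverse $\sum_{k\ge0}(-G)^k$, and $\varepsilon G=0$. It
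follows that $(1+G)^{-1}:\db Y\to\ker\nabla$ is inverse to $\varepsilon$.
\end{proof}

Put $U:=\ker\nabla$. By Claim \ref{chain} it is a closed subcomplex of
$M$, so that $\theta:=j|_U:U\to\Omega_{\T\g}$ is a chain map. Modulo $Z^+$,
the sequence (\ref{seq}) becomes
$$
0\longrightarrow W_\g\longrightarrow W_{\T\g}\longrightarrow\db Y
\longrightarrow0.
$$
The composite of $\bar\theta:U\to W_{\T\g}$ with the projection to
$\db Y$ is $\varepsilon$, which is bijective by Claim \ref{flat}.
Therefore $W_\g\oplus U\to W_{\T\g}$ is bijective, as required in
Definition \ref{cs}. This proves (I). \qed

\end{document}
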